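\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\Rv}{\mathcal R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{A Strict Second Law and a Carnot Threshold\\ for Random Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chumley and Feres proved Clausius' formula for the entropy production of a random billiard, assuming that a sufficiently regular stationary measure exists. We prove the formula for every absolutely continuous stationary measure. We also prove an almost sure second law that needs no stationary measure. It has an explicit positive rate and gives a lower bound on entropy production that is sharp to leading order near equilibrium. We then determine when stationary measures must exist. Suppose each collision multiplies the entropy relative to the wall Maxwellian by at most $\eta$. On every bounded $C^1$ table, absolutely continuous stationary measures exist if $\eta^2T_{\max}<T_{\min}$. On strictly convex tables this threshold is exact: at and beyond it, there are walls that drive the energy to infinity.
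\end{abstract}

\section{Introduction}

\emph{Model and results.} A random billiard is a particle that flies inside a container and is scattered at random when it meets the wall. The wall has temperature $T$ if its scattering law satisfies detailed balance, called reciprocity, with respect to the Maxwellian at $T$. The second law of Chumley and Feres \cite[Theorem~1]{CF} identifies the entropy production rate with the mean of the heat given to the wall divided by the wall temperature. This mean is therefore nonnegative. Their theorem assumes a stationary measure whose velocity laws, before and after a collision, are equivalent to the Maxwellian. It does not say when a general wall admits such a measure, or when the inequality is strict.

We address these points in four theorems. Theorem~\ref{A} proves the identity assuming only absolute continuity, which cannot be dropped. Theorem~\ref{B} removes stationarity from the inequality and makes it strict and quantitative. Theorem~\ref{C} constructs stationary measures for general walls when $\eta^2T_{\max}<T_{\min}$. This condition says that the fraction $1-\eta^2$ of relative entropy that two collisions must dissipate exceeds the Carnot efficiency $1-T_{\min}/T_{\max}$. Theorem~\ref{D} shows that the condition is optimal, endpoint included. It also shows that below the threshold uniqueness can fail, and that existence can fail on tables with corners.

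\emph{Main technical issues.} A reciprocal wall need not have a density or an energy drift, so the usual minorization arguments do not apply. For the second law we weight each path by $e^{-S/2}$, where $S$ is the entropy given to the wall. The weighted transition operator is the product of a unitary involution and a self-adjoint contraction, whatever the temperatures are. For existence we use entropy relative to the Maxwellian at the geometric mean of the extreme temperatures. The threshold reflects a heat engine. A cold wall can trade the particle's energy for precision in its velocity, and a hot wall can trade this precision back for more energy. To prove sharpness we build such walls with no loss in the constant $\eta$.

\emph{Related work.} The closest results on entropy production are \cite{CF} and its recent extension to permeable walls by Chumley, Feres and Zhang \cite{CFZ}. Both concern the stationary regime, and both set up time reversal for measures equivalent to their reversals. Our definition of entropy production follows Maes and Neto\v cn\'y \cite{MN}. Weighted transition operators and their time-reversal symmetry come from the theory of fluctuation theorems \cite{LS}. Strict positivity of entropy production for oscillator chains is proved in \cite{EPR}.

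Stationary states at variable temperature are known for special classes of walls. These include Maxwell--Smoluchowski walls \cite{CF} and Cercignani--Lampis walls on $C^2$ domains \cite{Bernou}. Lods, Mokhtar-Kharroubi and Rudnicki \cite{LMR} treat $C^1$ domains and partly diffuse walls whose diffuse part is weakly compact in velocity. These works give stronger convergence statements than ours for the walls they cover. Our hypothesis is a quantitative form of the Darroz\`es--Guiraud inequality \cite{DG}, known in information theory as a strong data processing inequality \cite{AG}. The smoothing effect of a $C^1$ boundary that we use is familiar from \cite{Evans,LMR}. Our counterexamples are in the spirit of the three-level maser \cite{SS}. Existence thresholds for a different model of heat conduction were found by Hairer \cite{Hairer}.

\emph{Organization of the paper.} Section~\ref{s:def} gives definitions and states the results. Section~\ref{s:basic} studies the weighted operator. Section~\ref{s:law} proves the two forms of the second law. Section~\ref{s:exist} constructs stationary measures, and Section~\ref{s:engine} constructs the counterexamples.

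\section{Definitions and Main Results}\label{s:def}

Let $M$ be an $n$-dimensional Riemannian manifold whose boundary has finite area and is regular almost everywhere. Write $\bar A$ for normalized area on $\partial M$ and $\mathbf n_q$ for the inward unit normal. The particle's mass and Boltzmann's constant are set to $1$. The state space is
\[
N^+=\{(q,v):q\in\partial M,\ \langle v,\mathbf n_q\rangle>0\},
\]
with projection $\pi(q,v)=q$, fibers $N_q^+$, and kinetic energy $E(q,v)=|v|^2/2$. Between collisions the particle follows the Hamiltonian flow with a potential $\Phi$, possibly zero.

Let $\mathcal T$ be the return map to the boundary, let $J(q,v)=(q,-v)$, and put $\J=J\circ\mathcal T$. As usual, we assume that $\J$ is an almost everywhere defined involution of $N^+$ preserving the Liouville measure
\[
d\lambda=\langle v,\mathbf n_q\rangle\,dv\,d\bar A(q).
\]
This is classical for the Euclidean and flat tables considered below. We write $\J f=f\circ\J$ for functions and $\J\nu=\J_*\nu$ for measures. A measure on $N^+$ is \emph{absolutely continuous} if it is so with respect to $\lambda$.

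The temperature is a measurable function $T:\partial M\to(0,\infty)$. Put
\[
d=\frac{n+1}2,\qquad w(q,v)=c_nT(q)^{-d}e^{-E(q,v)/T(q)},\qquad \mu=w\lambda .
\]
Here $c_n$ is chosen so that $d\mu=d\mu_q\,d\bar A(q)$ with each $\mu_q$ a probability measure on $N_q^+$, the \emph{Maxwellian} at $q$. Under $\mu_q$ the direction has the cosine law. The energy is independent of the direction and has the Gamma law with shape $d$ and scale $T(q)$.

\begin{definition}[Reflection operator]
A \emph{reflection operator} is a Markov kernel $K$ on $N^+$ such that $K_x$ is carried by $N^+_{\pi x}$ and, for almost every $q$, the measure $d\mu_q(x)\,dK_x(y)$ is symmetric in $(x,y)$.
\end{definition}

The measure $K_x$ is the law of the outgoing state when the incoming state is $Jx$. The symmetry is the reciprocity condition of \cite{CF}. It includes their walls with a subspace of thermal directions, because the Maxwellian factors over that subspace and its orthogonal complement.

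The random billiard is the Markov chain $(X_k)$ with kernel $\B_x=K_{\J x}$. Let $\PP_k^\nu$ be the law of $(X_0,\dots,X_k)$ when $X_0$ has law $\nu$. Time reversal is the map $\Rv(x_0,\dots,x_k)=(\J x_k,\dots,\J x_0)$. The entropy given to the wall in $k$ collisions is
\[
S_k=\sum_{i=0}^{k-1}s(X_i,X_{i+1}),\qquad
s(x,y)=\frac{E(\J x)-E(y)}{T(\pi y)}=\log\frac{w(y)}{w(\J x)} .
\]
We write $H(\cdot\,|\,\cdot)$ for relative entropy. Stationary measures are always probability measures.

\begin{definition}[Entropy production rate]
For a stationary measure $\nu$, put
\[
e_p(\nu)=\lim_{k\to\infty}\frac1k H\big(\PP_k^\nu\,\big|\,\Rv_*\PP_k^{\J\nu}\big).
\]
\end{definition}

In \cite{CF} the second argument is instead $\PP_k^-$, the law of the chain that starts from $\nu$ and has the transition kernel of the reversed stationary chain. That kernel is determined only $\J\nu$-almost everywhere, so their definition requires $\nu\ll\J\nu$.

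\begin{theorem}[Clausius' formula]\label{A}
Let $\nu$ be any absolutely continuous stationary measure, and start the chain from $\nu$.
\begin{enumerate}
\item The rate $e_p(\nu)\in[0,\infty]$ exists. It equals the rate of \cite{CF} whenever $\nu\ll\J\nu$.
\item $S_k/k$ converges in probability to a random variable $\bar s\in[0,\infty]$, and $\EE\bar s=e_p(\nu)$.
\item If $\EE S_1$ exists in $[-\infty,\infty]$, it equals $e_p(\nu)$. In particular, if $E/T$ is integrable for $\nu^+=\nu$ and $\nu^-=\mathcal T_*\nu$, then
\begin{equation}\label{clausius}
e_p(\nu)=\int_{\partial M}\frac{\nu_q^-(E)-\nu_q^+(E)}{T(q)}\,d(\pi_*\nu)(q),
\end{equation}
where $\nu_q^\pm$ are the conditional laws given $q$.
\end{enumerate}
\end{theorem}

The arXiv version of \cite{CF} displays \eqref{clausius} with $\bar A$ in place of $\pi_*\nu$ and with an additional potential term. Formula \eqref{clausius} is what the last display of their proof gives on disintegration. The potential cancels because a collision does not move the particle.

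Absolute continuity is needed. On $M=[0,1]$, reciprocity is unaffected if we redefine $K$ at finitely many states. Let the hotter end turn energy $2$ into $1$, and let the colder end turn $1$ into $2$. The resulting periodic orbit carries a stationary measure with $\EE S_1<0$.

The remaining results involve two measures of how well the wall thermalizes.

\begin{definition}[Wall coefficients]
Let $\varrho,\eta\in[0,1]$. We call $\varrho$ an \emph{$L^2$ coefficient} of $K$ if, for almost every $q$,
\[
\|Kf\|_{L^2(\mu_q)}\le\varrho\|f\|_{L^2(\mu_q)}\qquad\text{whenever }\mu_q(f)=0 .
\]
We call $\eta$ an \emph{entropy coefficient} of $K$ if, for almost every $q$ and every probability measure $\xi$ on $N_q^+$ with $H(\xi|\mu_q)<\infty$,
\[
H(\xi K|\mu_q)\le\eta\,H(\xi|\mu_q).
\]
\end{definition}

Every reflection operator admits $\varrho=\eta=1$. Linearizing at $\mu_q$ shows that one may always take $\varrho=\sqrt\eta$. The Maxwell--Smoluchowski wall resamples from $\mu_q$ with probability $\alpha$ and otherwise reflects specularly. By convexity it admits $\varrho=\eta=1-\alpha$.

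The table and the temperature enter through the quantity
\[
\Theta=\inf\Big\{\|\psi-\J\psi\|_{L^2(\lambda)}^2:\ \psi=(a\circ\pi)\sqrt w,\ a\ge0,\ \|a\|_{L^2(\bar A)}=1\Big\}.
\]
This is the least squared Hellinger distance between a locally Maxwellian law and its reversal. It does not depend on $K$.

When $\Phi=0$, let $\kappa_q$ be the law of the next collision point for a particle leaving $q$ with the cosine law. This is the kernel of the \emph{Knudsen walk}, and $d\kappa(q,q')=d\bar A(q)\,d\kappa_q(q')$ is symmetric. The spectral gap $\gamma\in[0,2]$ of the walk is the best constant in
\begin{equation}\label{gap}
\int|f(q)-f(q')|^2\,d\kappa\ge\gamma\iint|f(q)-f(q')|^2\,d\bar A\,d\bar A .
\end{equation}
By a \emph{Lipschitz table} we mean a bounded connected open subset of $\mathbb R^n$ whose boundary is Lipschitz and almost everywhere $C^1$. On such a table the Knudsen walk converges to $\bar A$ in total variation exponentially fast, uniformly in the starting point \cite{CPSV}. By symmetry and interpolation between $L^1$ and $L^\infty$, this gives $\gamma>0$.

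\begin{theorem}[Strict second law]\label{B}
Let $K$ have $L^2$ coefficient $\varrho$, and put $\sigma=\dfrac{1-\varrho}{1+\varrho}\,\Theta$.
\begin{enumerate}
\item Fix $b>d$. For $\lambda$-almost every initial state, almost surely,
\[
S_k+b\log(1+E(X_k))\ge\sigma k-4\log k\qquad\text{for all large }k .
\]
\item Every absolutely continuous stationary measure satisfies $e_p\ge\sigma$. If $\varrho<1$, it also satisfies
\[
e_p\ge2\sigma\,(1-C_\varrho\,\sigma^{1/3}),
\]
where $C_\varrho$ depends only on $\varrho$. The factor $2$ is optimal for every $n$ and every $\varrho<1$.
\item If $\Phi=0$, then
\[
\Theta\ge\gamma\iint\bigg[1-\Big(\frac{2\sqrt{T(q)T(q')}}{T(q)+T(q')}\Big)^{n+1}\bigg]\,d\bar A(q)\,d\bar A(q').
\]
In particular, on a Lipschitz table with $\varrho<1$, an absolutely continuous stationary measure has $e_p=0$ if and only if $T$ is almost everywhere constant.
\end{enumerate}
\end{theorem}

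Part 1 assumes neither a stationary measure nor bounds on $T$. The term $b\log(1+E)$ accounts for the particle's own entropy, since the phase volume below energy $E$ is proportional to $E^d$.

In the next two theorems $\Phi=0$ and $0<T_{\min}\le T\le T_{\max}<\infty$, where these bounds are the essential infimum and supremum. Put
\[
r=\sqrt{T_{\max}/T_{\min}},\qquad \bar\nu_k=\frac1k\sum_{i=0}^{k-1}\nu_0\B^i .
\]

\begin{theorem}[Existence below the Carnot threshold]\label{C}
Let $K$ have entropy coefficient $\eta$ with $\eta r<1$, and put
\[
C_*=\frac{8(n+1)(r-1)^2}{r(1-\eta r)^2}.
\]
\begin{enumerate}
\item Every absolutely continuous stationary measure has finite mean energy and satisfies \eqref{clausius}. Moreover $e_p\le2rC_*$.
\item Let $M\subset\mathbb R^n$, $n\ge2$, be a bounded $C^1$ domain. Then the ergodic absolutely continuous stationary measures form a finite nonempty set $\{\nu^1,\dots,\nu^l\}$. For every absolutely continuous initial law $\nu_0$, the averages $\bar\nu_k$ converge in total variation to a convex combination of the $\nu^j$. Almost surely, $S_k/k$ converges to one of the numbers $e_p(\nu^j)$.
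\item On any table with $C_*<\gamma/50$, the conclusions of part 2 hold with $l=1$. This covers every Lipschitz table when $r$ is close enough to $1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness]\label{D}
Let $0<\eta<1$. In parts 1 and 2, let $M\subset\mathbb R^n$, $n\ge2$, be any bounded strictly convex $C^1$ domain. The reflection operators below have entropy coefficient $\eta$, and each $K_x$ has a density with respect to $\mu_{\pi x}$.
\begin{enumerate}
\item Suppose that $\eta r>1$, or that $\eta r=1$ and both extreme temperatures are taken on sets of positive area. Then there is a reflection operator for which $E(X_k)+E(X_{k+1})\to\infty$ almost surely from every initial state. It has no stationary measure.
\item For every $l$ there are a two-valued temperature with $\eta r<1$ and a reflection operator with at least $l$ ergodic absolutely continuous stationary measures. Every stationary measure $\nu$ of this operator is singular to $\J\nu$.
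\item On an equilateral triangle there are a two-valued temperature with $\eta r<1$ and a reflection operator with no stationary measure. The collision points converge almost surely to a vertex.
\end{enumerate}
\end{theorem}

Thus, on a strictly convex $C^1$ table with finitely many wall temperatures, all walls with entropy coefficient $\eta$ have a stationary measure \emph{if and only if} $\eta^2T_{\max}<T_{\min}$. In part 2, formula \eqref{clausius} holds although no stationary measure satisfies the hypotheses of \cite{CF}. We do not determine the exact threshold for a given nonconvex table, and we obtain no rate of convergence in Theorem~\ref{C}.

\section{Basic facts about the Markov chain}\label{s:basic}

We use three standard facts about probability measures $\xi,\xi'$:
\begin{gather}
H(\xi|\xi')=\sup_{\varphi\text{ bounded}}\big\{\xi(\varphi)-\log\xi'(e^\varphi)\big\},\label{DV}\\
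\xi(F)\log\frac1{\xi'(F)}\le H(\xi|\xi')+\log2,\label{set}\\
\int\big(\sqrt{d\xi}-\sqrt{d\xi'}\big)^2\le H(\xi|\xi').\label{hell}
\end{gather}
By \eqref{DV}, relative entropy is jointly convex and lower semicontinuous in total variation.

Since $\J\lambda=\lambda$ and $\mu K=\mu$, the chain preserves absolute continuity. On $L^2(\lambda)$ define
\[
G=w^{1/2}Kw^{-1/2},\qquad L=\J G .
\]
By reciprocity, $G$ is a self-adjoint contraction. The operator $\J$ is a self-adjoint unitary. The second expression for $s$ gives
\begin{equation}\label{FK}
L^kf(x)=\EE_x\big[e^{-S_k/2}f(X_k)\big].
\end{equation}
Define the $\sigma$-finite path measure
\[
d\Xi_k=e^{-S_k/2}\,d\lambda(x_0)\,d\B_{x_0}(x_1)\cdots d\B_{x_{k-1}}(x_k).
\]

\begin{proposition}[Time reversal]\label{rev}
The measure $\Xi_k$ is $\Rv$-invariant. If $\nu=g\lambda$, then $\PP_k^\nu$, $\Rv_*\PP_k^\nu$ and $\Rv_*\PP_k^{\J\nu}$ have respective densities
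\[
p=g(x_0)e^{S_k/2},\qquad p'=g(\J x_k)e^{-S_k/2},\qquad p''=g(x_k)e^{-S_k/2}
\]
with respect to $\Xi_k$.
\end{proposition}

\begin{proof}
Let $f_0,\dots,f_k$ be bounded functions in $L^2(\lambda)$, and put $\tilde f_i=f_i\circ\J$. With the intermediate functions acting by multiplication,
\[
\Xi_k(f_0\otimes\dots\otimes f_k)=\langle f_0,Lf_1L\cdots f_{k-1}Lf_k\rangle .
\]
Since $L^*=\J L\J$, this equals $\langle\tilde f_k,L\tilde f_{k-1}L\cdots\tilde f_1L\tilde f_0\rangle$. That is the integral of $(f_0\otimes\dots\otimes f_k)\circ\Rv$, which proves invariance. The densities follow because $s(\J y,\J x)=-s(x,y)$, so that $S_k\circ\Rv=-S_k$.
\end{proof}

Let $\Pi$ be the orthogonal projection of $L^2(\lambda)$ onto the functions $(a\circ\pi)\sqrt w$, and put $\Pi^\perp=I-\Pi$. Then
\begin{equation}\label{GPi}
G\Pi=\Pi G=\Pi,\qquad\|G\Pi^\perp\|\le\varrho .
\end{equation}

\begin{proposition}[Decay of the weighted operator]\label{decay}
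For $k\ge1$ we have $\|L^k\|\le e^{-(k-1)\sigma/2}$.
\end{proposition}

\begin{proof}
The case $\varrho=1$ is trivial, and the case $\varrho=0$ follows by letting $\varrho\downarrow0$. Assume $0<\varrho<1$.

Put $c=\|\Pi\J\Pi\|$. This is the supremum of $|\langle\psi,\J\psi\rangle|$ over unit vectors in the range of $\Pi$. Replacing $\psi$ by $|\psi|$ shows that $\Theta=2(1-c)$.

Let $D=\Pi+\sqrt\varrho\,\Pi^\perp$. By \eqref{GPi}, $G=DCD$ for a contraction $C$. Hence
\[
\|L^k\|=\|\J DC(D\J DC)^{k-1}D\|\le\|D\J D\|^{k-1}.
\]
Let $z\in[\sqrt\varrho,1]$ be the positive root of $z^2-c(1-\varrho)z-\varrho=0$, and put $u=z/\varrho>1$. We claim that $\|D\J D\|\le z$.

Since $zD^{-2}=uI-(u-z)\Pi$, the inequality $\pm D\J D\le zI$ is equivalent to $(u-z)\Pi\le uI\mp\J$. The right side is positive and invertible, so this is equivalent to
\[
(u-z)\,\big\|\Pi(uI\mp\J)^{-1}\Pi\big\|\le1 .
\]
Now $(uI\mp\J)^{-1}=(uI\pm\J)/(u^2-1)$. The left side is therefore at most $(u-z)(u+c)/(u^2-1)$, which equals $1$ by the equation for $z$. This proves the claim.

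The same equation gives $(1-\varrho)(1-c)z=(1-z)(z+\varrho)$. Since $\varrho\le z^2\le1$,
\[
\frac\sigma2=\frac{1-z}{z}\cdot\frac{z+\varrho}{1+\varrho}
\le\frac{1-z^2}{1+z^2}=\tanh(-\log z)\le-\log z .\qedhere
\]
\end{proof}

\begin{remark*}
These two propositions use only that $\J$ is a $\lambda$-preserving involution and that $K$ is a fiberwise $\mu$-symmetric kernel. The same is true of the proofs of Theorem~\ref{A} and of the inequalities in parts 1 and 2 of Theorem~\ref{B}. They therefore also apply to reciprocal permeable walls, as studied in \cite{CFZ}. The fiber over such a wall then includes both half-spaces, and its area is counted twice.
\end{remark*}

\section{Second Law of Thermodynamics}\label{s:law}

\begin{proof}[Proof of Theorem~\ref{A}]
Write $\nu=g\lambda$. By stationarity, $0<g(X_i)<\infty$ almost surely. Proposition~\ref{rev} shows that $\PP_k^\nu\ll\Rv_*\PP_k^{\J\nu}$, with logarithmic density
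\begin{equation}\label{zeta}
S_k+\log g(X_0)-\log g(X_k)=\sum_{i=0}^{k-1}\zeta_i,\qquad
\zeta_i=s(X_i,X_{i+1})+\log\frac{g(X_i)}{g(X_{i+1})}.
\end{equation}
It follows that $\EE\exp(-\sum_{i<k}\zeta_i)\le1$. In particular, the stationary sequence $(\zeta_i)$ has integrable negative part. The relative entropy of the path laws is thus $k\,\EE\zeta_0$, and $e_p=\EE\zeta_0$.

Birkhoff's theorem holds for functions with integrable negative part. So $k^{-1}\sum_{i<k}\zeta_i$ converges almost surely to a limit $\bar s$ with $\EE\bar s=e_p$. The probability that $\sum_{i<k}\zeta_i\le-\eps k$ is at most $e^{-\eps k}$, so $\bar s\ge0$.

The law of $\log g(X_k)$ does not depend on $k$. Hence $k^{-1}\log g(X_k)\to0$ in probability, with no integrability assumption. By \eqref{zeta}, $S_k/k\to\bar s$ in probability. If $\EE S_1$ exists, Birkhoff's theorem also applies directly to $S_k$ and gives $\EE S_1=\EE\bar s$. Conditioning on the collision point gives \eqref{clausius}.

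Finally, suppose $\nu\ll\J\nu$. Applying $\J$ shows that the two measures are equivalent. The reversed stationary chain has law $\Rv_*\PP_k^\nu$ and initial law $\J\nu$. Therefore
\[
d\PP_k^-=\frac{g(x_0)}{g(\J x_0)}\,d\Rv_*\PP_k^\nu,\qquad
\log\frac{d\PP_k^\nu}{d\PP_k^-}=S_k+\log g(\J X_0)-\log g(\J X_k).
\]
The preceding argument applies with $g\circ\J$ in place of $g$. It shows that $k^{-1}H(\PP_k^\nu|\PP_k^-)$ is the mean of the limit in probability of $S_k/k$, which is $e_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
\emph{Part 1.} The function $f=(1+E)^{-b/2}$ is in $L^2(\lambda)$, because the image of $\lambda$ under $E$ is a multiple of $E^{d-1}dE$. By \eqref{FK} and Proposition~\ref{decay},
\[
\int f(x)\,\EE_x\Big[\sum_{k\ge1}k^{-2}e^{(\sigma k-S_k)/2}f(X_k)\Big]d\lambda(x)
=\sum_{k\ge1}k^{-2}e^{\sigma k/2}\langle f,L^kf\rangle<\infty .
\]
For almost every $x$, the terms of the inner series are almost surely at most $1$ for large $k$. This is the assertion.

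\emph{Part 2.} In the stationary chain, $k^{-1}\log(1+E(X_k))\to0$ in probability. Part 1 gives $\bar s\ge\sigma$, so $e_p\ge\sigma$.

For the sharper bound, assume $\sigma>0$ and $e_p<\infty$. Let $p,p',p''$ be as in Proposition~\ref{rev}, and put
\[
\psi=\sqrt g,\qquad \eps=\|\psi-\J\psi\|_{L^2(\lambda)},\qquad\Delta=\|\sqrt p-\sqrt{p'}\|_{L^2(\Xi_k)} .
\]
The invariance of $\Xi_k$ gives $\|\sqrt{p'}-\sqrt{p''}\|_{L^2(\Xi_k)}=\eps$. Also $\Xi_k(\sqrt{pp'})=\langle\psi,L^k\J\psi\rangle$. By Proposition~\ref{decay} and \eqref{hell},
\begin{equation}\label{Delta}
2\big(1-e^{-(k-1)\sigma/2}\big)\le\Delta^2,\qquad\Delta\le\sqrt{ke_p}+\eps .
\end{equation}
Using \eqref{hell} with $k=1$ and then \eqref{GPi}, we also have
\begin{equation}\label{epsbound}
\begin{split}
e_p&\ge2-2\langle\J\psi,G\psi\rangle\\
&\ge\|\Pi(\psi-\J\psi)\|^2+(1-\varrho)\big(\|\Pi^\perp\psi\|^2+\|\Pi^\perp\J\psi\|^2\big)
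\ge\frac{1-\varrho}2\,\eps^2 .
\end{split}
\end{equation}

Let $\varphi$ be $\log(p/p')$ truncated to $[-4,4]$, with $\varphi=0$ where $p=p'=0$. Since $\Rv$ exchanges $p$ and $p'$, we have $\varphi\circ\Rv=-\varphi$. Thus
\[
\int\big[p\varphi-p'(e^\varphi-1)\big]d\Xi_k
=\int_{p>p'}\big[(p-p')\varphi+(1-e^{-\varphi})(p-p'e^\varphi)\big]d\Xi_k\ge2\Delta^2 .
\]
Indeed, on $\{p>p'\}$ the second summand is nonnegative and the first is at least $4(\sqrt p-\sqrt{p'})^2$. Next, $|e^\varphi-1|\le e^4$ and $\sqrt{p'}\,|e^\varphi-1|\le(e^2+1)|\sqrt p-\sqrt{p'}|$. By Cauchy--Schwarz,
\[
\int|p''-p'|\,|e^\varphi-1|\,d\Xi_k\le e^4\eps^2+2(e^2+1)\eps\Delta .
\]
By \eqref{DV}, $ke_p\ge\int[p\varphi-p''(e^\varphi-1)]\,d\Xi_k$. Combining these estimates with \eqref{Delta} and \eqref{epsbound} gives
\[
4\big(1-e^{-(k-1)\sigma/2}\big)\le2\Delta^2\le\big(k+C'_\varrho\sqrt k\big)\,e_p .
\]
The choice $k=\lceil\sigma^{-2/3}\rceil$ proves the bound.

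For optimality, take the two plates $M=\mathbb T^{n-1}\times[0,1]$ at temperatures $T_1,T_2$, with Maxwell--Smoluchowski walls and $\alpha=1-\varrho$. There is a stationary measure that is uniform in position and is a mixture of the two Maxwellians on each plate. Its mean outgoing energies satisfy $E_1=\alpha dT_1+\varrho E_2$ and $E_2=\alpha dT_2+\varrho E_1$. Hence
\[
e_p=\frac{1-\varrho}{1+\varrho}\cdot\frac d2\cdot\frac{(T_1-T_2)^2}{T_1T_2},\qquad
\Theta=2\bigg[1-\Big(\frac{2\sqrt{T_1T_2}}{T_1+T_2}\Big)^d\bigg],
\]
where the infimum defining $\Theta$ is attained at $a=1$ by Cauchy--Schwarz. So $e_p/\sigma\to2$ as $T_1/T_2\to1$.

\emph{Part 3.} Let $u_q\in L^2(0,\infty)$ be the square root of the Gamma density of the energy under $\mu_q$. Then
\[
B(q,q'):=\langle u_q,u_{q'}\rangle=\Big(\frac{2\sqrt{T(q)T(q')}}{T(q)+T(q')}\Big)^d .
\]
When $\Phi=0$, a flight preserves $E$ and its endpoint does not depend on $E$. Inequality \eqref{gap} extends to Hilbert-valued functions by expansion in a basis. For $\psi$ as in the definition of $\Theta$, we obtain
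\begin{align*}
\|\psi-\J\psi\|^2&=\int\|a(q)u_q-a(q')u_{q'}\|^2\,d\kappa
\ge2\gamma\Big(1-\iint a(q)a(q')B(q,q')\,d\bar A\,d\bar A\Big)\\
&\ge2\gamma(1-\|B\|_2)\ge\gamma(1-\|B\|_2^2),
\end{align*}
where the norm is that of $L^2(\bar A\otimes\bar A)$. If $\gamma>0$ and $T$ is not almost everywhere constant, this is positive. If $T$ is constant, then $S_k=(E(X_0)-E(X_k))/T$, so $\bar s=0$.
\end{proof}

\section{Stationary states of multi-temperature systems}\label{s:exist}

Throughout this section the hypotheses of Theorem~\ref{C} are in force, and $\delta=1-\eta r$.

\subsection{Entropy bounds}

Let $m_q$ be the Maxwellian at the constant temperature $\sqrt{T_{\min}T_{\max}}$, and put $dm=dm_q\,d\bar A(q)$. Then $\J m=m$. For a probability measure $\nu$ on $N^+$, define
\[
d\hat\nu=dm_q\,d(\pi_*\nu)(q),\qquad h(\nu)=H(\nu|\hat\nu)=\int H(\nu_q|m_q)\,d(\pi_*\nu)(q).
\]
The functional $h$ is convex and lower semicontinuous in total variation. The chain rule reads
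\[
H(\nu|m)=H(\pi_*\nu|\bar A)+h(\nu).
\]

\begin{proposition}[Change of temperature]\label{change}
Let $\mu^\beta$ and $\mu^\theta$ be the Maxwellians on one fiber at inverse temperatures $\beta$ and $\theta$. Let $x=\theta/\beta$, $t>1$ and $c=t\max(1,x)$. For every probability measure $\xi$,
\[
H(\xi|\mu^\theta)\le c\,H(\xi|\mu^\beta)+d\,\frac t{t-1}\,\frac{(x-1)^2}x .
\]
\end{proposition}

\begin{proof}
Assume $H(\xi|\mu^\beta)<\infty$. Then $\xi(E)<\infty$ by \eqref{DV}, and
\[
H(\xi|\mu^\theta)=H(\xi|\mu^\beta)+(\theta-\beta)\xi(E)-d\log x .
\]
Apply \eqref{DV} to truncations of $\varphi=(\theta-\beta)E/(c-1)$. Since $\mu^\beta(e^\varphi)=((c-1)/(c-x))^d$, we get
\[
H(\xi|\mu^\theta)-c\,H(\xi|\mu^\beta)
\le d\Big[\log\frac1x+(c-1)\log\frac{c-1}{c-x}\Big]
\le d\,\frac{c\,(x-1)^2}{x(c-x)} .
\]
The last step uses $\log y\le y-1$ twice. Finally, $c/(c-x)\le t/(t-1)$.
\end{proof}

\begin{proposition}[Entropy of time averages]\label{avg}
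If $d\nu_0/dm$ is bounded, then
\begin{equation}\label{hbound}
\limsup_k h(\bar\nu_k)\le C_*,\qquad\limsup_k h(\J\bar\nu_k)\le C_* .
\end{equation}
Every absolutely continuous stationary measure $\nu$ satisfies $h(\nu)\le C_*$ and $h(\J\nu)\le C_*$.
\end{proposition}

\begin{proof}
Take $t=(1-\delta/4)^{-1}$ in Proposition~\ref{change}, so that $t/(t-1)=4/\delta$. The ratio $x$ of the temperatures of $\mu_q$ and $m_q$ lies in $[1/r,r]$. In either direction, the additive constant is therefore at most
\[
\frac{4d(r-1)^2}{\delta r}=\frac{\delta C_*}4 .
\]
The multiplicative constants $c_1=t\max(1,x)$ and $c_2=t\max(1,1/x)$ satisfy
\[
c_1\eta\le c_1c_2\eta\le t^2(1-\delta)\le1-\delta/2 .
\]
Pass from $m_q$ to $\mu_q$, apply the entropy contraction, and pass back. This gives
\[
H(\xi K|m_q)\le(1-\delta/2)\,H(\xi|m_q)+\delta C_*/2 .
\]

Put $\nu_i=\nu_0\B^i$. The measure $\nu_{i+1}=(\J\nu_i)K$ has the same spatial marginal as $\J\nu_i$. Hence
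\begin{equation}\label{onestep}
h(\nu_{i+1})\le(1-\delta/2)\,h(\J\nu_i)+\delta C_*/2 .
\end{equation}
The chain rule and the identity $H(\J\nu_i|m)=H(\nu_i|m)$ now give
\[
H(\nu_{i+1}|m)\le H(\nu_i|m)+\tfrac\delta2\big(C_*-h(\J\nu_i)\big).
\]
All terms are finite by induction. Summing yields $k^{-1}\sum_{i<k}h(\J\nu_i)\le C_*+O(1/k)$. By \eqref{onestep}, the same bound holds for the averages of $h(\nu_i)$. Convexity gives \eqref{hbound}.

If $\nu$ is stationary and absolutely continuous, choose $\nu_0$ with bounded density and $\|\nu_0-\nu\|_1\le\eps$. Then $\|\bar\nu_k-\nu\|_1\le\eps$ for every $k$. Let $\eps\to0$, and use \eqref{hbound} and lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}, part 1]
The bound on $h(\nu)$ and \eqref{DV} give $\nu(E)<\infty$, so \eqref{clausius} holds. Let $a$ be the density with respect to $\bar A$ of $\pi_*\nu=\pi_*\J\nu$. With $q=\pi X_1$, the variable $\zeta_0$ of \eqref{zeta} is
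\[
\zeta_0=\log\frac{g(X_0)}{a(q)\,w(\J X_0)}-\log\frac{g(X_1)}{a(q)\,w(X_1)} .
\]
The mean of the second logarithm is a relative entropy, so it is nonnegative. The mean of the first is $\int H((\J\nu)_q|\mu_q)\,d\pi_*\nu$. By Proposition~\ref{change} with the same $t\le4/3$, this is at most $trC_*+\delta C_*/4\le2rC_*$.
\end{proof}

\subsection{Tables with $C^1$ boundary}

\begin{proposition}[Compactness]\label{UI}
Let $M\subset\mathbb R^n$ be a bounded $C^1$ domain, and let $C<\infty$. The absolutely continuous probability measures with $h(\nu)\le C$ and $h(\J\nu)\le C$ have uniformly integrable densities in $L^1(m)$.
\end{proposition}

\begin{proof}
Because $\partial M$ is compact and $C^1$, a chord from $q$ of length less than $\ell$ makes a uniformly small angle with the tangent plane at $q$ as $\ell\to0$. The points of a set $\Gamma\subset\partial M$ at distance at least $\ell$ from $q$ subtend a solid angle at most $\ell^{1-n}$ times the area of $\Gamma$. Therefore
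\[
\phi(\eps):=\sup\{\kappa_q(\Gamma):q\in\partial M,\ \bar A(\Gamma)\le\eps\}\to0\qquad\text{as }\eps\to0 .
\]
Suppose $m(F)\le\eps^2$, and let $\Gamma=\{q:m_q(F)>\eps\}$. Then $\bar A(\Gamma)\le\eps$. The set $F'=\{x:\pi\J x\in\Gamma\}$ satisfies $\widehat{\J\nu}(F')\le\phi(\eps)$ and $\J\nu(F')=\nu(\pi^{-1}\Gamma)$. Also $\hat\nu(F\setminus\pi^{-1}\Gamma)\le\eps$. Two applications of \eqref{set} give, for small $\eps$,
\[
\nu(F)\le\frac{C+\log2}{\log(1/\phi(\eps))}+\frac{C+\log2}{\log(1/\eps)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}, part 2]
The map $\nu\mapsto\nu\B$ is a positive contraction of $L^1(m)$. If $\nu_0$ has bounded density, Propositions~\ref{avg} and \ref{UI} and the Dunford--Pettis theorem show that $(\bar\nu_k)$ has a weak cluster point. The mean ergodic theorem states that Ces\`aro averages under a contraction converge in norm to a fixed vector whenever they have a weak cluster point \cite[Chapter~2]{Krengel}. Thus $\bar\nu_k$ converges to a stationary measure. By density, the same holds for every absolutely continuous $\nu_0$.

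The same two propositions show that the family of all stationary densities is uniformly integrable. The set where such a density is positive therefore has $m$-measure bounded below. Choose a family $\nu^1,\dots,\nu^l$ of mutually singular absolutely continuous stationary measures of largest possible size. Let $D_j$ be the set where the density of $\nu^j$ is positive.

Each $\nu^j$ is ergodic, since otherwise it would split into two mutually singular stationary measures. The fixed vectors of a positive contraction of $L^1$ form a closed sublattice. So if $g$ is a stationary density, then $g1_{D_j}$ is fixed, and by ergodicity it is a multiple of the density of $\nu^j$. The part of $g$ outside $\bigcup_jD_j$ is also fixed, and it vanishes by maximality. Hence every absolutely continuous stationary measure is a convex combination of the $\nu^j$.

It follows that $\bar\nu_k(\bigcup_jD_j)\to1$, so the chain almost surely visits $\bigcup_jD_j$. By Birkhoff's theorem, $S_k/k\to e_p(\nu^j)$ almost surely from $\lambda$-almost every point of $D_j$. Each $X_i$ has an absolutely continuous law, so the exceptional points are almost surely never visited. The Markov property completes the proof.
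\end{proof}

\begin{remark*}
Part 2 holds for every $r$ if $\eta<1$ and the wall has an energy drift, that is, $K_x(E)\le cE(x)+C$ with $c<1$. Indeed, $H(\xi|\mu_q)$ and $H(\xi|m_q)$ differ by at most a constant times $1+\xi(E)$. Hence
\[
h(\nu_{i+1})\le\eta\,h(\J\nu_i)+C'(1+\nu_i(E)),\qquad\limsup_i\nu_i(E)\le C/(1-c).
\]
Using this in place of \eqref{onestep} gives \eqref{hbound} with another constant, and the rest of the proof is unchanged. This covers Maxwell--Smoluchowski walls with measurable $\alpha$ bounded away from zero.
\end{remark*}

\subsection{General tables near equilibrium}

\begin{proof}[Proof of Theorem~\ref{C}, part 3]
First let $d\nu_0/dm$ be bounded. Let $\psi^2$ be the density of $\bar\nu_k$ with respect to $m$. Let $a^2$ and $a'^2$ be the densities of $\pi_*\bar\nu_k$ and $\pi_*\J\bar\nu_k$ with respect to $\bar A$. Take $\psi,a,a'\ge0$. Since $\|\bar\nu_k\B-\bar\nu_k\|_1\le2/k$, we have $\|a-a'\|_2\to0$.

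By \eqref{hell} and \eqref{hbound}, both $\|\psi-a\circ\pi\|$ and $\|\J\psi-a'\circ\pi\|$ are at most $\sqrt{C_*}+o(1)$ in $L^2(m)$. Since $\|a-1\|_2^2\le2\operatorname{Var}_{\bar A}(a)$, inequality \eqref{gap} gives
\[
\sqrt\gamma\,\|a-1\|_2\le\|a\circ\pi-\J(a\circ\pi)\|\le2\sqrt{C_*}+o(1).
\]
As $\gamma\le2$, it follows that $\|\psi-1\|\le(2+\sqrt2)\sqrt{C_*/\gamma}+o(1)$. Also $\|\psi^2-1\|_1\le2\|\psi-1\|$. Therefore
\begin{equation}\label{near}
\limsup_k\|\bar\nu_k-m\|_1\le\vartheta:=7\sqrt{C_*/\gamma}<1 .
\end{equation}
By density, this holds for every absolutely continuous $\nu_0$.

For existence we use a classical argument; see \cite[Chapter~3]{Krengel}. Let $\omega$ be a weak-$*$ cluster point of $(\bar\nu_k)$ in $L^\infty(m)^*$. It is a finitely additive probability with $\omega\B=\omega$ and $\|\omega-m\|\le\vartheta$. By the Yosida--Hewitt theorem \cite{YH}, there is a largest countably additive measure $\omega_c\le\omega$. It dominates $\omega\wedge m$, so it is nonzero. The measure $\omega_c\B\le\omega$ is countably additive, so $\omega_c\B\le\omega_c$. The masses agree, so $\omega_c\B=\omega_c$. Normalizing gives an absolutely continuous stationary measure $\nu$.

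Let $\mathcal A_k$ be the $k$th Ces\`aro averaging operator on $L^1(m)$. If $f$ has integral zero, applying \eqref{near} to its normalized positive and negative parts gives
\[
\limsup_k\|\mathcal A_kf\|_1\le\vartheta\|f\|_1 .
\]
For fixed $j$ we have $\|\mathcal A_k\mathcal A_jf-\mathcal A_kf\|_1\to0$. Hence $\limsup_k\|\mathcal A_kf\|_1\le\vartheta\|\mathcal A_jf\|_1$ for every $j$, which forces $\mathcal A_kf\to0$. Thus $\bar\nu_k\to\nu$ for every absolutely continuous $\nu_0$. In particular, $\nu$ is the only absolutely continuous stationary measure, and it is ergodic. The convergence of $S_k/k$ follows as in part 2.
\end{proof}

\section{Heat engines and sharpness}\label{s:engine}

Fix $0<\eta<1$ and put $p=1/\eta$. We first construct a wall that sends prescribed small sets into prescribed larger ones. For a set $U$, write $\mu^U$ for $\mu$ conditioned on $U$.

\begin{proposition}[Walls with prescribed transitions]\label{wall}
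There is $\eps\in(0,1/4]$, depending only on $\eta$, with the following property. Let $\mu$ be a probability measure. Let $U_j,V_j$ be finitely or countably many pairwise disjoint sets whose measures $a_j,b_j$ satisfy
\[
0<a_j\le\eps\,b_j^p .
\]
Put $t_j=a_j/b_j$ and $\mu'=\mu-\sum_ja_j(\mu^{U_j}+\mu^{V_j})$, and let $\bar\mu'$ be the normalization of $\mu'$. Then the kernel
\[
K_x=\begin{cases}
\mu^{V_j},&x\in U_j,\\
t_j\mu^{U_j}+(1-t_j)\bar\mu',&x\in V_j,\\
\bar\mu',&\text{otherwise}
\end{cases}
\]
is $\mu$-symmetric and satisfies $H(\xi K|\mu)\le\eta H(\xi|\mu)$ for every probability measure $\xi$.
\end{proposition}

\begin{proof}
Note that $t_j\le\eps$ and $\sum_ja_j\le\eps$, so $\mu'$ is a positive measure of mass at least $1/2$. The joint law $d\mu(x)\,dK_x(y)$ is
\[
\sum_ja_j\big(\mu^{U_j}\otimes\mu^{V_j}+\mu^{V_j}\otimes\mu^{U_j}\big)+\mu'\otimes\bar\mu',
\]
which is symmetric. We will show that every bounded $\varphi$ satisfies
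\begin{equation}\label{dual}
\mu(e^{pK\varphi})\le\mu(e^\varphi)^p .
\end{equation}
This suffices. Applying \eqref{DV} to $pK\varphi$ then gives $\xi K(\varphi)-\log\mu(e^\varphi)\le\eta H(\xi|\mu)$, and we take the supremum over $\varphi$.

Adding a constant to $\varphi$, assume $\mu'(\varphi)=0$. Put
\begin{gather*}
x_j=\mu^{U_j}(e^\varphi),\qquad y_j=\mu^{V_j}(e^\varphi),\qquad\chi_j=y_j-1-\log y_j,\\
u=1+\sum_ja_j(x_j+y_j-2),\qquad D=\mu'(e^\varphi-1-\varphi).
\end{gather*}
Then $\mu(e^\varphi)=u+D$ and $u\ge1/2$. The integrand defining $D$ is nonnegative, so Jensen's inequality on each $V_j$ gives
\[
D\ge\sum_j(b_j-a_j)\chi_j\ge\tfrac12\sum_jb_j\chi_j .
\]

Assume $\eps\le1/p$. By Jensen's inequality, $e^{pK\varphi}\le y_j^p$ on $U_j$. On $V_j$ we have $e^{pK\varphi}\le x_j^{pt_j}\le1+pt_j(x_j-1)$. Elsewhere $e^{pK\varphi}=1$. Hence
\[
\mu(e^{pK\varphi})\le1+p(u-1)+\sum_ja_j\big[y_j^p-1-p(y_j-1)\big].
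\]
Comparison as $y_j$ tends to $0$, $1$ and $\infty$ shows that the bracket is at most $C_p(\chi_j+\chi_j^p)$, with $C_p$ depending only on $p$. Also $1+p(u-1)\le u^p$. Using $a_j\le\eps b_j^p\le\eps b_j$, we obtain
\[
\mu(e^{pK\varphi})\le u^p+C_p\eps\sum_j\big[b_j\chi_j+(b_j\chi_j)^p\big]\le u^p+2^pC_p\eps\,(D+D^p).
\]
On the other hand,
\[
(u+D)^p-u^p\ge\max(pu^{p-1}D,\,D^p)\ge2^{-p}(D+D^p).
\]
So \eqref{dual} holds once we also require $\eps\le4^{-p}/C_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
\emph{Part 1.} By hypothesis there are disjoint sets $\Gamma_h,\Gamma_c\subset\partial M$ of positive area and numbers $\beta_h,\beta_c>0$ such that
\[
1/T\le\beta_h\text{ on }\Gamma_h,\qquad1/T\ge\beta_c\text{ on }\Gamma_c,\qquad\beta_c\ge p^2\beta_h .
\]
The density of $\kappa_q$ at $q'$ is a constant multiple of
\[
\frac{\langle q'-q,\mathbf n_q\rangle\langle q-q',\mathbf n_{q'}\rangle}{|q-q'|^{n+1}} .
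\]
By strict convexity it is positive and continuous off the diagonal. Fatou's lemma and compactness show that $\kappa_q(\Gamma_h)$ and $\kappa_q(\Gamma_c)$ are bounded below uniformly in $q$.

For $j\ge j_0$, with $j_0\ge2$ large, let $F_j=[j,j+1)$. Choose disjoint intervals $I_j\subset[1,2)$ of lengths
\[
\ell_j=j^{d-1}e^{-p\beta_hj}.
\]
Define subsets of the fiber $N_q^+$ by
\[
\begin{array}{lll}
q\in\Gamma_h:&U_j=\{E\in I_j\},&V_j=\{E\in F_j,\ \pi\J x\in\Gamma_c\},\\[3pt]
q\in\Gamma_c:&U_j=\{E\in F_j\},&V_j=\{E\in I_{j+1},\ \pi\J x\in\Gamma_h\}.
\end{array}
\]
The energy has a Gamma law and is independent of the direction. So, with positive constants $c,C$ independent of $q$ and $j$,
\[
\begin{array}{lll}
q\in\Gamma_h:&\mu_q(U_j)\le C\ell_j,&\mu_q(V_j)\ge c\,j^{d-1}e^{-\beta_hj},\\[3pt]
q\in\Gamma_c:&\mu_q(U_j)\le Cj^{d-1}e^{-\beta_cj},&\mu_q(V_j)\ge c\,\ell_j .
\end{array}
\]
In both cases
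\begin{equation}\label{ratio}
\frac{\mu_q(U_j)}{\mu_q(V_j)^p}\le C'j^{-(p-1)(d-1)}\longrightarrow0,
\end{equation}
because $d>1$. This polynomial factor is what handles the endpoint $\beta_c=p^2\beta_h$.

For large $j_0$, Proposition~\ref{wall} therefore applies on each fiber over $\Gamma_h\cup\Gamma_c$. The resulting kernels are measurable in $q$ by their explicit form. On all other fibers put $K_x=\mu_{\pi x}$.

Let $Z$ be the union of the sets $V_j$ over all $j$ and all fibers. A particle leaving $\Gamma_h$ in $V_j$ reaches $\Gamma_c$ with energy in $F_j$. It leaves with energy in $I_{j+1}$ and returns to $\Gamma_h$, from which it leaves in $V_{j+1}$. Thus $Z$ is absorbing, and on $Z$ we have $E(X_k)+E(X_{k+1})\to\infty$.

At any collision in $\Gamma_h\cup\Gamma_c$, either the particle enters $Z$ surely or its outgoing law dominates $\mu'/2$. In the second case it enters $V_{j_0}$ with probability at least $\mu_q(V_{j_0})/4$. After a collision elsewhere, it next hits $\Gamma_h$ with probability bounded below. So from every state, $Z$ is entered within two steps with probability bounded below, and hence eventually with probability one. The resulting almost sure divergence rules out a stationary measure.

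\emph{Part 2.} Partition $\partial M$ into two sets $\Gamma_h,\Gamma_c$ of positive area, at inverse temperatures $\beta_h$ and $\beta_c=p^2\beta_h$. Modify the construction by using $I_j$ in place of $I_{j+1}$ over $\Gamma_c$. Estimate \eqref{ratio} still holds. Keep only $l$ indices $j$ for which the ratio is at most $\eps/2$ on all fibers.

Now decrease $\beta_c$ slightly. This changes only finitely many Gamma probabilities, and it changes them continuously. The ratios remain at most $\eps$, while $\eta r<1$.

For each retained $j$, the union $Z_j$ of the sets $V_j$ over all fibers is absorbing and has positive measure. By Theorem~\ref{C}, each $Z_j$ carries an ergodic absolutely continuous stationary measure. As before, $Z=\bigcup_jZ_j$ is entered almost surely, so it carries every stationary measure. The set $\J Z$ is contained in the union of the sets $U_j$, which is disjoint from $Z$. Hence $\nu\perp\J\nu$.

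\emph{Part 3.} Let $\Gamma_h,\Gamma_c$ be two open sides of the triangle, meeting at a vertex $O$. Give the third side the cold temperature and the kernel $K_x=\mu_{\pi x}$. On the first two sides repeat the construction of part 2 with $l=1$, adding to the definition of $V_j$ the condition
\[
|\pi\J x-O|<\tfrac12|q-O| .
\]
By similarity, the permitted directions have a positive cosine measure that does not depend on $q$. So \eqref{ratio} holds, and we can again arrange $\eta r<1$.

A particle leaving the third side almost surely hits one of the first two. As before, the chain therefore enters the absorbing set $Z$ almost surely. From then on, the distance of the collision point from $O$ is at least halved at each step. The collision points converge to $O$, which is not a regular boundary point, so no stationary measure on $N^+$ exists.
\end{proof}

\end{document}
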